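\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hV}{\widehat V}
\newcommand{\cO}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\title[Closure numbers of classical groups]{Closure numbers of finite simple classical groups\\ of large dimension}
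\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closure number of a finite group is the least $k$ for which all of its faithful permutation representations are $k$-closed. Freedman, Giudici and Praeger posed the problem of finding the closure numbers of the finite simple groups. We solve it for the classical groups of sufficiently large dimension $n$ over all finite fields, apart from $\PSL_n(2)$, for which we prove an absolute upper bound. The answer is $n$ or $n+1$ for the other linear groups, it is $4$ for the symplectic groups of odd characteristic, and it lies between $n/2+1$ and $n/2+3$ in the remaining cases. Along the way, we describe the closures of a classical group in terms of normal subgroups supplemented by all $k$-point stabilisers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H$ be a permutation group on a finite set $\Omega$. Wielandt \cite{wielandt} defined the \emph{$k$-closure} $H^{(k)}$ to be the largest subgroup of $\Sym(\Omega)$ with the same orbits as $H$ on $\Omega^k$. Thus
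\[H^{(1)}\ge H^{(2)}\ge H^{(3)}\ge\cdots\ge H,\]
and $H$ is \emph{$k$-closed} if $H^{(k)}=H$, that is, if $H$ is the full automorphism group of a family of $k$-ary relations. An abstract finite group $H$ is \emph{totally $k$-closed} if it is $k$-closed in every faithful action on a finite set. The least such $k$ is its \emph{closure number} $k(H)$.

Arezoomand, Iranmanesh, Praeger and Tracey \cite{aipt} showed that no simple group of Lie type is totally $2$-closed, and Gong, Yang and Zeng \cite{gyz} have recently studied which of the groups $\PSL_n(q)$ are totally $3$-closed. The known general bounds are due to Freedman, Giudici and Praeger.

\begin{theorem}[\cite{fgp}]
\label{thm:fgp}
The simple group $A_n$ has closure number $n-1$. A sporadic or exceptional simple group has closure number at most $7$. A simple classical group with natural module of dimension $n$ has closure number at most $n+2$ if $n\ge14$, and at most $\lfloor n/3+12\rfloor$ otherwise.
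\end{theorem}

The same authors posed the problem of completing the determination of these numbers. By Theorem~\ref{thm:fgp}, the undetermined values are bounded except possibly for classical groups of large dimension, and to our knowledge no exact value was known for such groups. Our main result deals with them.

\begin{theorem}
\label{thm:main}
There are absolute constants $n_0$ and $c$ such that the following holds for every finite simple classical group $T$ with natural module of dimension $n\ge n_0$. If $T=\PSL_n(2)$, then $3\le k(T)\le c$. Otherwise, $k(T)$ is the number $\kappa$ given in Table~\ref{table:main}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The closure number $\kappa$ of a classical group $T$ of large dimension.}
\label{table:main}
\begin{tabular}{lll}
\hline
$T$ & Conditions & $\kappa$\\
\hline
$\PSL_n(q)$ & $q>2$ and $(n,q-1)=1$ & $n$\\
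 & $(n,q-1)>1$ & $n+1$\\
$\PSU_n(q)$ & & $\lceil n/2\rceil+1$\\
$\PSp_{2m}(q)$ & $q$ odd & $4$\\
 & $q$ even, $q>2$ & $m+2$\\
 & $q=2$ & $m+3$\\
$\Omega_{2m+1}(q)$ & $q$ odd & $m+2$\\
$\mathrm P\Omega^{\varepsilon}_{2m}(q)$ & $q^m\not\equiv\varepsilon \pmod 4$, and either $\varepsilon=-1$ or $q\le3$ & $m+2$\\
 & otherwise & $m+1$\\
\hline
\end{tabular}
\end{table}

Consequently, a family of non-abelian finite simple groups has bounded closure numbers if and only if its alternating members have bounded degree, and its classical members, other than $\PSL_n(2)$ and $\PSp_n(q)$ with $q$ odd, have bounded dimension.

Our approach comes from work of Bamberg, Freedman and Giudici \cite{bfg}. They proved that primitive groups of diagonal type are non-spreading by finding groups $B\lhd A$ in which $B$ is supplemented by all two-point stabilisers, so that $A$ and $B$ have the same orbits. We show that the $k$-point version of this condition accounts for all the closures of a transitive classical group, once $k$ exceeds a constant. Below, $I$ is the isometry group of the natural module, except that $I=\GL_n(q)$ in the linear case and $I=\Sp_n(q)\times C_2$ in the symplectic case with $q$ even. We put $G:=I'$, so that $T=G/Z(G)$.

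\begin{theorem}
\label{thm:closure}
There are absolute constants $n_0$ and $c$ such that, if $n\ge n_0$ and $T$ acts transitively on a set $\Omega$ with $|\Omega|>1$, then one of the following holds.
\begin{enumerate}
\item The group $T$ has a base of size less than $c$, and so is $c$-closed.
\item The action of $G$ extends to $I$. For each $k\ge c$, the group $T^{(k)}$ is induced by the largest subgroup $A$ of $I$ containing $G$ such that $A=GA_\tau$ for all $\tau\in\Omega^k$.
\end{enumerate}
\end{theorem}

To reach the value $4$ in Table~\ref{table:main}, we show that the four-point version of the condition in \cite[Theorem 1.3]{bfg} cannot be satisfied in a large symplectic group of odd characteristic.

\section{Background}
\label{sec:background}

In this section, we collect what we need about closures and classical groups. Throughout the paper, $n$ is larger than a suitable absolute constant, and \emph{bounded} means bounded by an absolute constant. We write $H_\tau$ for the pointwise stabiliser of a tuple $\tau$, and $H_Y$ and $H_{(Y)}$ for the setwise and pointwise stabilisers of a subspace $Y$.

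\begin{lemma}
\label{lem:basic}
Let $T\le\Sym(\Omega)$ be a non-abelian simple group, and let $k\ge2$.
\begin{enumerate}
\item If $T$ has a base of size less than $k$, then $T$ is $k$-closed.
\item An overgroup $A$ of $T$ lies in $T^{(k)}$ if and only if $A=A_\tau T$ for all $\tau\in\Omega^k$.
\item Suppose that $T$ is $k$-closed on each orbit but not on $\Omega$. Then there are non-trivial orbits $\Omega_1$ and $\Omega_2$ such that $T=T_\alpha T_\tau$ for all $\alpha\in\Omega_1$ and $\tau\in\Omega_2^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is due to Wielandt \cite{wielandt}: an element of $T^{(k)}$ fixing the base fixes each further point. Part (ii) restates the definition. In (iii), there are two non-trivial orbits on whose union $T^{(k)}$ induces a subgroup of $T\times T$ properly containing the diagonal. The diagonal is maximal, so this subgroup is $T\times T$. Hence $T_\tau$ is transitive on $\Omega_1$.
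\end{proof}

The next theorem lists the published results on which we rely. The first three parts depend on the classification of finite simple groups.

\begin{theorem}
\label{thm:quoted}
Let $L$ be a quasisimple classical group whose natural module $W$ has sufficiently large dimension $w$.
\begin{enumerate}
\item \textup{(\cite{burnessfpr,burnessbase})} Let $H$ be an irreducible group of isometries of $W$ not containing $L$. If $L$ is symplectic of characteristic $2$, assume that $H$ fixes no quadratic form polarising to the symplectic form. Then some three $L$-conjugates of $H$ intersect in a group of scalars.
\item \textup{(\cite{lpsclosure})} In a primitive action that is not $2$-transitive, $L/Z(L)$ is normal in its $2$-closure.
\item \textup{(\cite{lpsfact})} If $L$ is symplectic of odd characteristic, then no proper subgroup of $L$ is transitive on the totally singular $2$-spaces of $W$.
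\item \textup{(\cite{jp})} Unless $L$ is symplectic of characteristic $2$, we have $H^1(L,W)=H^1(L,W^*)=0$.
\end{enumerate}
\end{theorem}

Part (i) is obtained from the cited papers as follows. Modulo scalars, $H$ lies in a core-free maximal non-subspace subgroup of the almost simple group $HL$. On the cosets of this subgroup, an element of prime order in a class $\mathcal C$ has fixed point ratio less than $|\mathcal C|^{-1/2+1/w+\iota}$, where $\iota\to0$ as $w\to\infty$ \cite[Theorem 1]{burnessfpr}. For large $w$, the probability that three random points do not form a base is therefore at most $\sum_{\mathcal C}|\mathcal C|^{-1/3}$. This sum is less than $1$ by \cite[\S2]{burnessbase}.

\begin{lemma}
\label{lem:complement}
Let $L$ be as in Theorem~\ref{thm:quoted}(iv), with characteristic $p$. Suppose that $L$ acts on a $p$-group $N$, with each $L$-composition factor trivial or isomorphic to $W$ or $W^*$. Then every supplement $H$ to $N$ in $N{:}L$ contains an $N$-conjugate of $L$.
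\end{lemma}

\begin{proof}
Let $N_0$ be a minimal non-trivial $L$-invariant subgroup of $Z(N)$. By induction on $|N|$, we may assume that $L\le HN_0$. Then $H\cap N_0L$ is either $N_0L$ or a complement to $N_0$ in it. All complements are conjugate, as $H^1(L,N_0)=0$.
\end{proof}

Now let $V=F^n$ be the natural module for $T$, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. To handle all types together, we realise $I$ on a space $\hV$ with a non-degenerate form $\beta$, and we distinguish a vector $z\in\hV$. In an orthogonal space, $Q$ is the quadratic form and $r_u$ is the reflection in a non-singular vector $u$.
\begin{itemize}
\item \emph{Case L: $T$ is linear.} Let $\hV:=V\oplus V^*$, with $Q(v+f):=f(v)$, and let $z:=0$. Subspaces are required to have the form $Y^+\oplus Y^-$ with $Y^+\le V$ and $Y^-\le V^*$, and linear maps must respect these decompositions. A \emph{scalar} is a map that is scalar on each of the two parts.
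\item \emph{Case S: $T$ is symplectic and $q$ is even.} Let $\hV$ be an orthogonal space of dimension $n+2$, let $Q(z)=1$, and let $I$ be the stabiliser of $z$ in $\mathrm O(\hV)$. Then $V=z^\perp/\gen z$ and $I=G\times\gen{r_z}$.
\item In all other cases, let $\hV:=V$ and $z:=0$.
\end{itemize}
Put $Z:=Z(I)$. We say ``singular'' in place of ``isotropic'' in unitary and symplectic spaces. A subspace is \emph{small} if it contains $z$ and has dimension at most $n/10$. Two subspaces are \emph{separated} if they are perpendicular and meet trivially. The following facts are standard (see \cite[Ch.~2]{kl}; in Case L they are elementary linear algebra).
\begin{enumerate}[label={(F\arabic*)}]
\item An isometry between subspaces containing $z$ extends to an element of $I$, provided that it fixes $z$. If $\dim Y\le n/3$, then $I=GI_{(Y)}$, so an isometry defined on $Y$ extends to an element of $G$.
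\item If $\dim Y\le n/5$, then $Y^\perp$ contains a non-degenerate subspace of Witt index at least $n/5$. Every space of dimension at most $n/5$, with a possibly degenerate form of the same kind, embeds isometrically in this subspace.
\item If $Y^\perp$ is totally singular, then $I_{(Y)}\le G$, as it lies in the unipotent radical of the stabiliser of $Y^\perp$. In the unitary case and the orthogonal case with $q$ even, $GI_{(Y)}=I$ for every other $Y$.
\item In the orthogonal case with $q$ odd, $I/G\cong C_2\times C_2$. The reflections $r_u$ lie in two cosets of $G$, according to the square class of $Q(u)$. If $n=2m$, then $-1\in G$ if and only if $q^m\equiv\varepsilon\pmod4$.
\end{enumerate}

\section{Subspace stabilisers and closures}
\label{sec:closures}

In this section, we prove Theorem~\ref{thm:closure}. The first lemma is a finite version of a fact used in the model theory of classical geometries \cite{ch,evans}, where the device of Case L also appears.

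\begin{lemma}
\label{lem:generation}
If $Y_1$ and $Y_2$ are small and $Y:=Y_1\cap Y_2$, then $H:=\gen{G_{(Y_1)},G_{(Y_2)}}$ equals $G_{(Y)}$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the isometric embeddings $f:Y_1\to\hV$ that fix $Y$ pointwise. Join $f$ to $f+\phi$ whenever $\phi$ has kernel $Y$ and its image is totally singular and separated from $Y_1f$. This relation is symmetric, and $G_{(Y)}$ is transitive on vertices and on arcs by (F1). The stabiliser of the inclusion map $f_0$ is $G_{(Y_1)}$.

Choose such a $\phi$ with image separated from $Y_1+Y_2$, and extend it by zero on $Y_2$. By (F1), the isometry $1+\phi$ of $Y_1+Y_2$ extends to an element of $G_{(Y_2)}$. Hence $f_0^H$ contains a neighbour of $f_0$, and it suffices to prove that the graph is connected.

Let $f$ and $f'$ be vertices, and let $W\le(Y_1f+Y_1f')^\perp$ be given by (F2). The expression $\beta(yf'-yf,y'f)$ vanishes if $y$ or $y'$ lies in $Y$. So there are maps $\phi,\phi':Y_1\to W$, each with kernel $Y$, whose images are totally singular and meet trivially, such that
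\[\beta(y\phi',y'\phi)=-\beta(yf'-yf,y'f)\qquad\text{for all }y,y'\in Y_1.\]
Put $\delta:=(f'+\phi')-(f+\phi)$. The displayed equation says that the image of $\delta$ is perpendicular to that of $f+\phi$. It is then totally singular, because $f+\phi$ and $f'+\phi'$ are both isometries. Finally, if $y\delta\in Y_1(f+\phi)$, then comparing components in $W$ gives $y\phi'=0$, and so $y\in Y$. Thus $f,\,f+\phi,\,f'+\phi',\,f'$ is a path.
\end{proof}

For the next two lemmas, let $U\ne\gen z$ be small, and put $\bar U:=U/\gen z$ and $j:=\dim\bar U$. An \emph{image} of $U$ is a subspace $Ug$ with $g\in G$. Graphs of linear maps are used in a similar way to construct bases in \cite{hlm}.

\begin{lemma}
\label{lem:graphs}
Let $S\cong\bar U^r$ be a totally singular subspace separated from $U$, with $r\ge2$. Then there are $r+5$ images of $U$ whose common stabiliser in $I$ acts on $(U+S)/\gen z$ by scalars.
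\end{lemma}

\begin{proof}
Identify $(U+S)/\gen z$ with $\bar U^{r+1}$, so that $S$ consists of the vectors with coordinate sum zero. By (F1), each complement to $S$ corresponds to an image of $U$. Take the $r+1$ direct summands, together with
\[\{(u,\dots,u,(1-r)u)\},\qquad\{((1-r)u,u,\dots,u)\},\qquad\{(u,u\alpha_i,-u\alpha_i,0,\dots,0)\}\quad(i=1,2).\]
Here $u$ runs over $\bar U$, and $\alpha_1,\alpha_2$ generate the endomorphism algebra of $\bar U$ (of each of its parts in Case L). An element fixing all of these induces the same map on every summand, and this map commutes with $\alpha_1$ and $\alpha_2$.
\end{proof}

We say that a family of subspaces \emph{pins} a set $Y$ of vectors if its common stabiliser in $I$ lies in $ZI_{(Y)}$. Let $V_U$ be the sum of all images of $U$. Then $V_U=\hV$, except that $V_U$ may be $V$ or $V^*$ in Case L, and $z^\perp$ in Case S.

\begin{lemma}
\label{lem:pin}
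There is an absolute constant $c_1$ such that:
\begin{enumerate}
\item each vector of $V_U$ lies in a sum of at most $c_1$ images of $U$;
\item the sum of any $s$ images of $U$ is pinned by at most $c_1s$ images; and
\item some family of at most $c_1n/j$ images of $U$ has common stabiliser $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S\le z^\perp$ is totally singular and that there is a surjection $\phi:\bar U\to S$. Then $S$ lies in the sum of two images of $U$. Indeed, by (F1) we may assume that $S$ is separated from $U$, and then use $U$ and the graph of $\phi$.

Outside Case L, and modulo $z$, each vector of $z^\perp$ is a sum of at most four singular vectors of $z^\perp$, and $z^\perp$ is a sum of at most $n/j+4$ totally singular subspaces of dimension at most $j$. As $V_U=U+z^\perp$, this proves (i), and shows that (iii) follows from (ii). The same argument applies in Case L, where $V$ and $V^*$ are totally singular and one of them meets $U$ in dimension at least $j/2$.

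For (ii), let $U_1,\dots,U_s$ be the given images. Unless $V_U$ is $V$ or $V^*$ in Case L, add four more, so that the sum $Y$ of all the $U_i$ contains singular vectors $e,f\in z^\perp$ with $\beta(e,f)=1$. For each $i$, use (F2) to choose a totally singular $S\cong\bar U^2$ separated from $U_1+U_i$, and apply Lemma~\ref{lem:graphs} to $(U_1,S)$ and to $(U_i,S)$. An element $h$ fixing all the resulting images acts as a scalar on $Y/\gen z$. This scalar is induced by an element of $Z$, since $\beta(eh,fh)=1$; in the excluded case, every scalar is.

Only Case S needs more. Here $yh=y+\ell(y)z$ for a linear form $\ell$ on $Y$, and $Q(yh)=Q(y)$ gives $\ell(y)(\ell(y)+\beta(y,z))=0$. Since $Y$ is not a union of two proper subspaces, $h$ agrees on $Y$ with $1$ or with $r_z$.
\end{proof}

We can now describe the subgroups that give actions of large base size.

\begin{proposition}
\label{prop:dichotomy}
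Let $H\le G$. Then either a bounded number of conjugates of $H$ intersect inside $Z(G)$, or $G_{(U)}\le H\le G_U$ for some small subspace $U$.
\end{proposition}

\begin{proof}
Call $H$ \emph{thin} if the first alternative holds. Each $G$-orbit on $V\setminus\{0\}$ has size at least $|F|^{n-2}$. So for $Y\le V$ and a random $g\in G$,
\begin{equation}
\label{eq:average}
\text{the expected number of non-zero vectors in $Y\cap Yg$ is at most }|Y|^2/|F|^{n-2}.
\end{equation}

Suppose first that $H$ fixes a subspace $Y\le V$ with $n/100\le\dim Y\le99n/100$. Passing to $Y^\perp$, or to the annihilator in $V^*$, we may assume that $\dim Y\le n/2$. By \eqref{eq:average}, some $g$ satisfies $\dim(Y\cap Yg)\le2$. Write $g$ as a product of long root elements $t$, each of which has $\operatorname{rank}(t-1)\le2$. Along the partial products $g'$, the dimension of $Y\cap Yg'$ changes by at most $2$ at each step, so at some stage it lies between $n/200$ and $n/100$. Lemma~\ref{lem:pin}(iii) shows that $H\cap H^{g'}$ is thin, and hence so is $H$.

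We may therefore assume that $H$ has a composition factor on $V$ of dimension greater than $49n/50$. Call such factors \emph{large}, and let $U$ be the largest $H$-submodule of $\hV$ without a large composition factor. Then $z\in U$ and $\dim U\le n/25$. By duality, every non-zero quotient of $U^\perp$ has a large composition factor. Put $R:=U\cap U^\perp$ and $\bar W:=U^\perp/R$. It follows that $H$ is irreducible on $\bar W$ (on each of its two parts in Case L).

The space $\bar W$ inherits the forms of $\hV$, except when $q$ is even and $Q$ is non-zero on $R$. In that case we regard $\bar W$ as a symplectic space. Then $H$ fixes no quadratic form $\bar Q$ on $\bar W$ polarising to $\beta$, since the zeros of $Q+\bar Q$ would form an invariant hyperplane of $U^\perp$.

Let $\bar G$ be the quasisimple classical group of $\bar W$. Choose a complement $W$ to $R$ in $U^\perp$, and put $L:=G_{(W^\perp)}$. Then $L$ is the quasisimple classical group of $W$, and is not symplectic of characteristic $2$. It induces $\bar G$ on $\bar W$, apart from the exceptional case above. There, as $W$ varies, the groups $L$ induce all the subgroups $\Omega(\bar W,\bar Q)$, and these generate $\bar G$. So the group induced by $G_{(U)}$ always contains $\bar G$.

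Suppose that the group induced by $H$ does not contain $\bar G$. By Theorem~\ref{thm:quoted}(i), three conjugates of $H$ intersect in a group $D$ acting on $\bar W$ by scalars. Thus $D$ acts by scalars on a section $E_1/R_1$ of $V$, where $\dim R_1$ and $\dim V/E_1$ are at most $n/25$. By \eqref{eq:average}, we can choose $g$ with $R_1\cap R_1g=0$. An element of $D\cap D^g$ induces the same scalar on $E_1/R_1$ and $E_1g/R_1g$, because $E_1\cap E_1g\not\le R_1+R_1g$. It therefore acts as this scalar on $E_1\cap E_1g$. So $D\cap D^g$ fixes a subspace of dimension $\lfloor n/2\rfloor$, and $H$ is thin by the first case.

Finally, suppose that the group induced by $H$ contains $\bar G$. The same is then true of its normal subgroup $H_{(U)}$, whose index is at most $|\GL(U)|<|\bar G/Z(\bar G)|$. Let $N$ be the kernel of $G_{(U)}$ on $\bar W$. It acts trivially on the factors of the chain $0\le R\le U^\perp\le\hV$, so it is a $p$-group whose $L$-composition factors are trivial, natural or dual to natural. Applying Lemma~\ref{lem:complement} to $H\cap NL$, we see that $H$ contains a conjugate of $G_{(W^\perp)}$, and $W^\perp$ is small. Choose a small subspace $U'$ of least dimension with $G_{(U')}\le H$. By Lemma~\ref{lem:generation}, $U'\cap U'h=U'$ for all $h\in H$, as required.
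\end{proof}

Suppose now that $Z(G)\le H<G$ and $G_{(U)}\le H\le G_U$, with $U$ small. We say that the action on the set $\Omega$ of cosets of $H$ has \emph{support} $U$. Since $I=GI_{(U)}$ and $HI_{(U)}\cap G=H$, this action extends to $I$, with point stabiliser $HI_{(U)}$. Each $\omega\in\Omega$ then has an associated image $U_\omega$ of $U$, with $I_{(U_\omega)}\le I_\omega\le I_{U_\omega}$. The kernel of $I$ on $\Omega$ is $Z_0:=Z\cap I_\omega$.

A tuple of points \emph{pins} $Y$ if the associated subspaces do. Note that
\begin{equation}
\label{eq:kernel}
\text{if $\tau$ contains $\omega$ and pins $Y\supseteq U_\omega$, then }I_\tau\le Z_0I_{(Y)}.
\end{equation}
Define
\[A_k:=\bigcap_{\tau\in\Omega^k}GI_\tau.\]
This is the largest group $A$ between $G$ and $I$ with $A=GA_\tau$ for all $\tau\in\Omega^k$.

\begin{proposition}
\label{prop:closure}
There is an absolute constant $c$ such that, in each action with small support and for each $k\ge c$, the group $T^{(k)}$ is induced by $A_k$. In particular, $T$ is $k$-closed if and only if $A_k=GZ_0$.
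\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), it is enough to show that each $x\in T^{(k)}$ is induced by an element of $I$. Let $U=U_{\omega_0}$, and let $\tau_0$ be a tuple of bounded length that contains $\omega_0$ and pins $U$. By Lemma~\ref{lem:pin}, there is an absolute constant $c'$ such that $\tau_0$ extends to a tuple of length at most $c'$ pinning $U+\gen v$, for any given $v\in V_U$, and also to one containing $\omega$ and pinning $U+U_\omega$, for any given $\omega$. Let $k\ge c:=3c'$.

We may assume that $x$ fixes $\tau_0$. On each tuple $\tau\supseteq\tau_0$ of length at most $c$, the permutation $x$ agrees with some $h_\tau\in I$, and by \eqref{eq:kernel} we can take $h_\tau\in I_{(U)}$. Suppose that $\tau$ pins $U+\gen v$, where $v\in V_U$, and that $\tau'\supseteq\tau$. Then $h_{\tau'}h_\tau^{-1}$ lies in $ZI_{(U+\gen v)}\cap I_{(U)}$. An element of $Z$ that is trivial on $U$ is trivial on $V_U$, and so $vh_{\tau'}=vh_\tau$.

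Define $vg:=vh_\tau$, where $\tau\supseteq\tau_0$ has length at most $c'$ and pins $U+\gen v$. Taking unions of two or three such tuples, we see that $g$ is well defined on $V_U$, and that it agrees with an element of $I$ on any three vectors. Hence $g$ is a linear isometry fixing $z$, and it extends to an element of $I$ by (F1). Given $\omega$, choose such a tuple $\tau$ containing $\omega$ and pinning $U+U_\omega$. Then $g$ and $h_\tau$ agree on $U_\omega$, and so $\omega^x=\omega^{h_\tau}=\omega^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Apply Proposition~\ref{prop:dichotomy} to a point stabiliser in $G$, and then use Lemma~\ref{lem:basic}(i) or Proposition~\ref{prop:closure}, increasing $c$ if necessary.
\end{proof}

\section{Classical groups and their closure numbers}
\label{sec:numbers}

In this section, we decide when $A_k=GZ_0$, then treat the symplectic groups of odd characteristic, and finally prove Theorem~\ref{thm:main}. An action with support $U$ is a \emph{vector action} if $j:=\dim U/\gen z$ equals $1$. We first dispose of the other actions.

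\begin{proposition}
\label{prop:wide}
In an action with small support and $j\ge2$, the group $T$ is $k$-closed for all $k\ge\frac12\dim\hV$.
\end{proposition}

\begin{proof}
If $j\ge3c_1$, then $T$ has a base of size at most $n/3$ by Lemma~\ref{lem:pin}(iii). So assume that $j$ is bounded. In Case S we may also assume that $V_U=\hV$, since otherwise $r_z\in Z_0$ and $I=GZ_0$.

Choose $S$ as in Lemma~\ref{lem:graphs} with $r$ as large as possible. Then $r\le\frac14\dim\hV$, and $\frac12\dim\hV-\dim S$ is bounded. Extend $S$ to a maximal totally singular subspace $S'\le V_U$. The space $S'^\perp$ is spanned by $S$ and a bounded number of vectors of $V_U$. A bounded number of images of $U$ pin the span of $U$ and these vectors. Add to them the $r+5$ images from Lemma~\ref{lem:graphs}.

After multiplication by an element of $Z$, an element fixing all these images is trivial on $U$ and on the chosen vectors. It is then trivial on $(U+S)/\gen z$, and hence on $S$, as it preserves singularity. So the family pins $U+S'^\perp$. By \eqref{eq:kernel} and (F3), we obtain a tuple $\tau$ of length at most $k$ with $I_\tau\le GZ_0$.
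\end{proof}

Outside Case S, the vector actions have the following form. Take the orbit $\cO:=v^I$ of a non-zero vector, and a group $C\ge Z(G)$ of scalars preserving $\cO$. Then $\Omega$ is the set of $C$-orbits on $\cO$, and $Z_0=C\cap Z$. We represent points of $\Omega$ by vectors. In the next three propositions, $\kappa$ is the number in Table~\ref{table:main}.

\begin{proposition}
\label{prop:linear}
In Case L with $q>2$, and in Case S, the least $k$ for which $T$ is $k$-closed in every vector action is $\kappa$.
\end{proposition}

\begin{proof}
In Case L, we may assume by duality that $v\in V$. The pointwise stabiliser of $n-1$ vectors has elements of every determinant, so $A_{n-1}=I$, and $I\ne GZ_0$ when $C=Z(G)$. If $C=F^*$, then similarly $A_n=I$, and $I\ne GZ_0$ when $(n,q-1)>1$. Conversely, $n+1$ vectors in general position have stabiliser $C$. The determinants of the elements stabilising a basis lie in $C$, and $C=\{\lambda^n\mid\lambda\in C\}$ if $(n,q-1)=1$. Thus $A_\kappa=GZ_0$.

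In Case S, let $U=\gen{z,v}$. There is nothing to prove if $r_z\in Z_0$. Otherwise $U$ is non-degenerate and $\Omega=v^I$, and we may assume that $\beta(v,z)=1$. The $2m$-dimensional orthogonal space $U^\perp$ can be of either type. The points of $\Omega$ are the vectors $v+w+\mu z$ with $w\in U^\perp$ and $Q(w)=\mu^2+\mu$; call such $w$ \emph{admissible}. By (F3), $A_k=G$ if and only if some $k-1$ admissible vectors span the perpendicular space in $U^\perp$ of a totally singular subspace.

For plus type, $m$ singular vectors suffice. For minus type, at least $m+1$ vectors are needed. This many suffice if $q>2$, as then every $1$-space has an admissible generator. If $q=2$, then the admissible vectors are the singular ones. These span a $4$-space of minus type but not a $2$-space of minus type, so exactly $m+2$ are needed.
\end{proof}

\begin{proposition}
\label{prop:lower}
If $T$ is unitary or orthogonal, then it has a vector action that is not $(\kappa-1)$-closed.
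\end{proposition}

\begin{proof}
For a tuple $\tau$ of length $\kappa-1$, let $Y$ be its span, $R:=Y\cap Y^\perp$, $y:=\dim Y/R$ and $e:=\dim Y^\perp/R$. Then $2\dim Y=n+y-e$.

Suppose first that $T$ is unitary, or $q$ is even, or $n=2m$ and $\kappa=m+2$. Take $v$ singular if $V$ is unitary of odd dimension or orthogonal of minus type, and non-singular otherwise. Take $C=Z(G)$ in the unitary case and $C=\{\pm1\}$ in the orthogonal case, so that $GZ_0\ne I$.

If $Y^\perp$ were totally singular, then $Y/R=R^\perp/R$ would have the same type as $V$, and would be spanned by images of vectors in $\cO$. This forces $y\ge2$, and $y\ge3$ if $n$ is odd. It forces $y\ge4$ for minus type, and also for plus type with $q\le3$, since the vectors of $\cO$ in a hyperbolic plane then span only a $1$-space. In each case $\dim Y\ge\kappa$, a contradiction. So $Y^\perp$ contains a non-singular vector, and $GI_\tau=I$ by (F3) and (F4); in the orthogonal case with $q$ odd, we use that $-1\in I_\tau\setminus G$. Hence $A_{\kappa-1}=I$.

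In the remaining cases, $T$ is orthogonal and $q$ is odd. If $n$ is odd, take $v$ singular and $C=1$; then $y\le e+1$ and $y\ne1$. If $n$ is even, take $v$ non-singular and $C=\{\pm1\}$; then $1\le y\le e$. Thus either $e\ge2$, or $e=1$ and $Y/R$ is zero or a hyperbolic plane (for $n$ odd) or isometric to $\gen v$ (for $n$ even). When $e=1$, Witt cancellation shows that $Y^\perp/R$ is isometric to a $1$-space $\gen u$ that does not depend on $\tau$. So in all cases $Y^\perp$ contains a vector of norm $Q(u)$, and $r_u\in A_{\kappa-1}\setminus GZ_0$.
\end{proof}

\begin{proposition}
\label{prop:upper}
If $T$ is unitary or orthogonal, then it is $\kappa$-closed in every vector action.
\end{proposition}

\begin{proof}
Let $R$ be totally singular with basis $e_1,\dots,e_r$, where $R^\perp=R\perp M$ and $\dim M\le4$. Let $M_0\le M$ be non-zero and non-degenerate, and put $Y:=R+M_0$. Call $M_0$ \emph{good} if some tuple $\tau$ of length $\dim Y$ satisfies $I_\tau\le GZ_0I_{(Y)}$. We claim that $M_0$ is good if:
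\begin{enumerate}[label={(\alph*)}]
\item $v$ is singular, and $M_0$ has Witt index $1$ and is not an orthogonal plane;
\item $v$ is non-singular, $V$ is unitary, and $\dim M_0=\dim M\le2$;
\item $v$ is non-singular, $V$ is orthogonal, $q$ is even, and $\cO\cap M_0$ spans $M_0$; or
\item $v$ is non-singular, $V$ is orthogonal, $q$ is odd, and either $\dim M_0=3$, or $M_0$ is a plane of type $\varepsilon$ with $q-\varepsilon\ge6$, or $\dim M_0=4$ and $q=3$.
\end{enumerate}

Given a spanning set $\Sigma\subseteq\cO$ of $M_0$ with $|\Sigma|\le4$, let $\tau$ consist of a basis of $M_0$ from $\Sigma$ and of vectors $e_l+x_l$ $(1\le l\le r)$ with $x_l\in\Sigma$, in such a way that each member of $\Sigma$ is used. This is a basis of $Y$. An element of $I_\tau$ multiplies its members by scalars in $C$, and the scalars on two non-perpendicular members satisfy $\lambda\bar\mu=1$. Here the bar is conjugation in the unitary case, and is trivial otherwise. Therefore $I_\tau\le Z_0I_{(Y)}$, provided that the non-perpendicularity graph on $\Sigma$ is connected and, if $v$ is singular, contains a triangle.

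In (a), the singular points of $M_0$ span it, are pairwise non-perpendicular and number at least three, so such a set $\Sigma$ exists. In (c) we have $C=1$, and any basis $\Sigma$ will do. A $1$-space in (b) is clearly good. So is a plane with at least three points spanned by vectors of $\cO$, as two of them are non-perpendicular. This covers the planes in (d), and those in (b) with $q>2$.

Consider (d) with $\dim M_0=3$ and $q\ge5$. At least $q(q-1)/2$ points of $M_0$ are spanned by vectors of $\cO$. At most $q$ of them lie in any $2$-space, and at most $(q+1)/2$ in a non-degenerate one. So we can choose independent $v_1,v_2,v_3\in\cO\cap M_0$ with $v_2,v_3\notin v_1^\perp$.

For (d) with $q=3$, scale $Q$ so that $Q(v)=1$. If $M_0$ has an orthogonal basis $f_1,f_2,f_3$ with norms $1,1,-1$, take $\Sigma=\{f_1,f_2,f_1+f_2+f_3\}$. If $\dim M_0=4$, then it has an orthogonal basis consisting of such vectors and one more vector $f_4$. We then add $f_1+f_2+f_4$ or $f_1+f_3+f_4$ to $\Sigma$, whichever has norm $1$.

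Two cases are left: a unitary plane with $q=2$, and an orthogonal $3$-space with $q=3$ and norms $1,1,1$. In both, take $\Sigma=\{v_i\}$ to be an orthogonal basis. We may assume that $C\ne1$, so that $C=Z$. Let $b_i$ be the number of $l$ with $x_l=v_i$. There are mutually perpendicular spaces $V_i$, each the sum of $\gen{v_i}$ and $b_i$ hyperbolic planes containing the corresponding $e_l$. Each element of $I_\tau$ agrees on $Y$ with a product of isometries $s_i$, where $s_i$ is scalar on $V_i$ and trivial on $V_i^\perp$.

In the unitary case, $GZ_0=I$ unless $3\mid n$. If $3\mid n$, take $b_1=1$; then $V_1$ and $V_2$ have dimensions $3$ and $n-3$, and so each $s_i$ lies in $G$. In the orthogonal case, take $b_1\equiv b_2\equiv b_3\equiv r\pmod2$. The three maps $s_i$ that negate $V_i$ then lie in a single coset of $G$. This coset also contains their product, which lies in $Z_0I_{(Y)}$. The claim follows.

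If $M$ itself is good, then (F3) gives $A_k=GZ_0$ for $k\ge(n+\dim M)/2$. In the unitary case, take $\dim M=2$ for $n$ even, and $\dim M=3$ or $1$ for $n$ odd, according as $v$ is singular or not. In the orthogonal case with $n$ odd, take $\dim M=3$.

Now let $V$ be orthogonal with $n=2m$. Suppose that $q$ is odd and $Z_0\le G$. Take $\dim M=4$ and $M_0=M\cap u^\perp$, with $u\in M$ non-singular. Then $M_0$ is good, $\dim Y=m+1$, and $I_{(Y)}\le G\gen{r_u}$, because the kernel of $I_{(Y)}$ on $Y^\perp/R$ has odd order. Using both square classes for $Q(u)$, we obtain $A_{m+1}=G$ from (F4).

Otherwise, $q^m\not\equiv\varepsilon\pmod4$, and $GZ_0$ is $\Omega(V)$ for $q$ even and $\mathrm{SO}(V)$ for $q$ odd. If $v$ is singular and $\varepsilon=1$, let $\tau$ be a basis of a totally singular $m$-space, the stabiliser of which lies in $GZ_0$. If $v$ is singular and $\varepsilon=-1$, or $v$ is non-singular and $q\le3$, then $\kappa=m+2$, and we take $\dim M=4$. If $v$ is non-singular and $q>3$, take $\dim M=2$, noting that $(q,\varepsilon)\ne(5,1)$. In each of these last cases $M$ is good, and the proof is complete.
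\end{proof}

We turn to $G=\Sp(V)$ with $q$ odd. Here $I=G$, so Theorem~\ref{thm:closure} already bounds the number of points needed in a transitive action. To get down to four points, we need more economical configurations. For a non-degenerate subspace $M$, we let $\Sp(M)$ act trivially on $M^\perp$.

\begin{lemma}
\label{lem:four}
Let $G=\Sp(V)$ with $q$ odd, where $V$ has any dimension.
\begin{enumerate}
\item Let $R\ne0$ be totally singular, with $R^\perp=R\perp M$. Let $W_1\le M$ with $\dim W_1\le\dim R$, and put $D_1:=\Sp(M)_{(W_1)}$. Then there are $a_1=1,a_2,a_3,a_4\in C_G(D_1)$ with $\bigcap_iG_R^{a_i}\le\pm D_1$.
\item Let $V=U_1\perp U_2\perp U_3\perp W'$, where $U_1\neq0$ and $\dim U_1=\dim U_2\ge\dim U_3$. Then there are $b_1=1,b_2,b_3,b_4\in\Sp(W'^\perp)$ with $\bigcap_iG_{U_1}^{b_i}\le\pm\Sp(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K=F(\xi)$ be a field of degree $\dim R$ over $F$. Identify $M^\perp$ with $K^2$, with form $\Tr(xy'-x'y)$, so that $R=R_1:=\{(x,0)\}$. Choose a linear surjection $\phi:K\to W_1$, and put
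\[R_2:=\{(0,x)\},\qquad R_3:=\{(x,x)\},\qquad R_4:=\{(x,\xi x+x\alpha)+x\phi\}.\]
Here $\alpha$ is the map, skew-adjoint for the trace form, defined by $2\Tr(x\cdot x'\alpha)=-\beta(x\phi,x'\phi)$. Each $R_i$ is totally singular and separated from $M\cap W_1^\perp$. So $R_i=Ra_i$ for some $a_i$ fixing $M\cap W_1^\perp$ pointwise, and such an element centralises $D_1$.

An element $h$ fixing every $R_i$ fixes $M$, and acts on both coordinates of $K^2$ by the same isometry $\eta$ of the trace form. Now $\eta$ commutes with $\xi+\alpha$, hence with its adjoint $\xi-\alpha$, and hence with $\xi$. So $\eta$ is multiplication by an element of $K$, which must be $\pm1$. Finally, $x\phi h=x\eta\phi$, so $h$ acts on $W_1$ by the same sign.

(ii) By the proof of (i) with $M=0$, there are maximal totally singular subspaces $L_1,\dots,L_4$ of $U_1$, with $L_1\cap L_2=0$, whose common stabiliser in $\Sp(U_1)$ is $\{\pm1\}$. Identify $U_2$ with $U_1$ by an isometry. Let $\phi_1,\phi_2:U_2\to U_1$ be the two projections given by $L_1\oplus L_2$, and let $\phi_3$ have image $L_3$ and kernel $L_4$. Let $\psi:U_2\to U_3$ be an orthogonal projection followed by an isometry onto $U_3$. The graphs of $\phi_1$, $\phi_2$ and $\phi_3+\psi$ are non-degenerate, so they have the form $U_1b_i$ with $b_i\in\Sp(W'^\perp)$.

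An element $h$ fixing $U_1$ and these graphs fixes $U_2$, which is the projection of the first graph to $U_1^\perp$. It therefore commutes with each $\phi_i$ and with $\psi$. As $\phi_1+\phi_2$ is the identification map, $h$ acts in the same way on $U_1$ and $U_2$, and it fixes each $L_i$. Thus $h$ acts by a single sign on $U_1$, $U_2$ and $U_3$.
\end{proof}

The following result contrasts with \cite[Theorem 1.3]{bfg}, by which the two-point condition can always be satisfied in a simple group of Lie type.

\begin{proposition}
\label{prop:nosupplement}
Let $G=\Sp(V)$ with $q$ odd, and let $\{\pm1\}\le B\le A<G$. If
\[A=B(A\cap A^{g_2}\cap A^{g_3}\cap A^{g_4})\qquad\text{for all }g_2,g_3,g_4\in G,\]
then $A=B$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:quoted}(i), we may assume that $A$ is reducible. Let $U\ne0$ be an $A$-invariant subspace of largest dimension subject to $\dim U\le n/2$. Put $R:=U\cap U^\perp$, and choose any decompositions $U=R\perp U_1$ and $U^\perp=R\perp W$. Let $r$, $u$ and $w$ be the dimensions of $R$, $U_1$ and $W$, so that $n=2r+u+w$ and $u\le w$.

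Write $W=U_2\perp U_3\perp W'$, with $\dim U_2=u$ and $\dim U_3=\min\{u,w-u\}$. Choose $W_1\le W$ of dimension $\min\{r,w\}$, meeting $U_2$ non-trivially if $r,u>0$. Let $M:=U_1\perp W$. Take $a_i$ and $D_1$ from Lemma~\ref{lem:four}(i), and $b_i$ from Lemma~\ref{lem:four}(ii) applied to $M$. (If $r=0$, take $a_i=1$ and $D_1=G$; if $u=0$, take $b_i=1$.) The elements $g_i:=b_ia_i$ centralise $D:=D_1\cap\Sp(W')$, and we claim that
\begin{equation}
\label{eq:four}
\textstyle\bigcap_iG_U^{g_i}\le\pm D.
\end{equation}
Indeed, an element $h$ of the left side fixes each $Ra_i$, so up to sign it lies in $D_1$. It then commutes with the $a_i$, and so fixes each $U_1b_i=Ub_i\cap M$. Hence it acts by a sign on $U_1\perp U_2\perp U_3$. If $r,u>0$, then this sign is $+1$ by the choice of $W_1$, and \eqref{eq:four} follows.

If $w\le\max\{r,2u\}$, then $D=1$ and so $A=B$. Assume therefore that $w>\max\{r,2u\}$. Then $w>n/4$, and $D$ fixes a non-zero vector of $W$. Moreover, $A$ is irreducible on $\bar W:=U^\perp/R$. For otherwise it fixes a proper subspace of $\bar W$ of dimension at least $w/2>u$. The preimage $E$ of this subspace and $E^\perp$ both have dimension greater than $\dim U$, contrary to the choice of $U$.

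Suppose that $A$ does not induce $\Sp(\bar W)$. By Theorem~\ref{thm:quoted}(i), there are $s_1=1,s_2,s_3,s_4\in\Sp(W)$ such that $\bigcap_iA^{s_i}$ acts on $\bar W$ by scalars. By \eqref{eq:four}, $\bigcap_iA^{s_ig_i}\le\pm D$. An element of $D$ in this intersection lies in $\bigcap_iA^{s_i}$, so it is scalar on $W$ and hence trivial. Again $A=B$.

Suppose finally that $A$ induces $\Sp(\bar W)$. Let $\gen{x_1,x_2}\le W$ be a totally singular $2$-space, put $x_0:=0$, and choose $y\in W^\perp\setminus U^\perp$. Let $t_i$ be a transvection with centre $y+x_i$. Then
\[(U+Ut_0+Ut_1+Ut_2)\cap U^\perp=(U+\gen{y,x_1,x_2})\cap U^\perp=R+\gen{x_1,x_2}.\]
By our hypothesis, $B$ supplements the stabiliser in $A$ of this space. So $B$ is transitive on the totally singular $2$-spaces of $\bar W$, and it induces $\Sp(\bar W)$ by Theorem~\ref{thm:quoted}(iii).

The kernel $B_0$ of $B$ on $R\oplus U/R$ also induces $\Sp(\bar W)$, since $r,u<w$ and so a primitive prime divisor of $q^w-1$ does not divide $|B:B_0|$. Thus $B_0$ supplements $N$ in $N{:}\Sp(W)$, where $N$ is the unipotent radical of $G_R$. By Lemma~\ref{lem:complement}, we may assume that the complement $W$ was chosen with $\Sp(W)\le B$. Then $\pm D\le B$, and \eqref{eq:four} gives $A=B$.
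\end{proof}

\begin{proposition}
\label{prop:spupper}
If $T=\PSp_{2m}(q)$ with $q$ odd, then $T$ is totally $4$-closed.
\end{proposition}

\begin{proof}
Let $T$ act faithfully on $\Omega$. If some point stabiliser lies in an irreducible proper subgroup, then we are done by Theorem~\ref{thm:quoted}(i) and Lemma~\ref{lem:basic}(i). So assume that each proper point stabiliser lies in a maximal subgroup $T_U$, with $U$ totally singular or non-degenerate, and $0<\dim U\le m$. Given two such subspaces, some image of the first meets the second non-trivially, and some image meets it trivially, since the average number of common non-zero vectors is less than $1$. So their stabilisers do not factorise $T$. By Lemma~\ref{lem:basic}(iii), we may assume that $T$ is transitive.

We first show that the $4$-closure $X$ of $T$ on the images of $U$ is $T$. By Theorem~\ref{thm:quoted}(ii), $X$ is induced by semilinear similarities, and $X=X_\tau T$ for each $4$-tuple $\tau$. Consider a pencil of $q+1$ subspaces through $U$, consisting of the spaces strictly between some $U'$ and $U''$ with $\dim U''/U'=2$. If $U$ is totally singular, choose $U''/U'$ to be a hyperbolic plane in $U'^\perp/U'$, so that all members are images of $U$. If $U$ is non-degenerate, then all but one are. When $q$ is not prime, four of these images whose cross-ratio generates $F$ show that $X$ is induced by linear maps.

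A similarity that is scalar on a non-degenerate $2$-dimensional section has square multiplier, and so induces an element of $T$. If $U$ is totally singular, this applies to the stabiliser of three members of the pencil. If $U$ is non-degenerate, take three points $\gen{y_i}$ of a hyperbolic plane in $U$, a non-zero $x\in U^\perp$, and transvections $t_i$ with centres $y_i+x$. Then $U\cap Ut_i=U\cap y_i^\perp$, so the stabiliser of $U$ and the three $Ut_i$ fixes each $\gen{y_i}$. In both cases $X=T$.

The $4$-closure of $T$ on $\Omega$ preserves the block system given by the images of $U$. It therefore equals $KT$, where $K$ is its kernel on these blocks. Let $B$ be the stabiliser in $G$ of a point $\omega$, and let $A\le G_U$ be the stabiliser of $\omega^K$. On any four points, an element of $K$ agrees with an element of $G$, which then fixes the four corresponding $K$-orbits. So each group $A\cap A^{g_2}\cap A^{g_3}\cap A^{g_4}$ is transitive on $\omega^K$. Proposition~\ref{prop:nosupplement} gives $A=B$, and hence $K=1$.
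\end{proof}

\begin{proposition}
\label{prop:splower}
If $T=\PSp_{2m}(q)$ with $q$ odd, then $T$ is not totally $3$-closed.
\end{proposition}

\begin{proof}
Let $d$ be the even member of $\{m-1,m\}$. Then $T$ acts on the set of non-zero elements of $\bigwedge^dU$, as $U$ runs over the totally singular $d$-spaces. Negation centralises $T$, and so does not lie in $T$. To show that it lies in $T^{(3)}$, we find an element of $G$ that fixes three given such spaces $U_i$ and has determinant $-1$ on each. Write $U_i=L_i\cap y_i^\perp$, with $L_i$ totally singular of dimension $m$, and with $y_i=0$ if $d=m$.

We use the well-known fact that $V$ is an orthogonal sum of hyperbolic planes, each meeting every $L_i$. By induction, it suffices to find one such plane. If, say, $0\ne v\in L_1\cap L_2$, take $\gen{v,v'}$ with $v'\notin v^\perp$, choosing $v'\in L_3$ if $v\notin L_3$. If the $L_i$ meet pairwise trivially, then $L_3$ is the graph of a map $\sigma:L_1\to L_2$ for which $\beta(v,v'\sigma)$ is symmetric and non-degenerate. We then take $\gen{v,v\sigma}$ with $\beta(v,v\sigma)\ne0$.

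The group $\Sp_2(q)$ has six orbits on ordered triples of points. As $m$ is large, thirteen of the planes carry isometric triples. Identify their sum with $P\otimes F^{13}$, where $P$ is a symplectic plane and $F^{13}$ has the standard dot product, so that $L_i$ meets it in $\ell_i\otimes F^{13}$ for a point $\ell_i$ of $P$. The components of the $y_i$ in this sum lie in $P\otimes E$ for some $E$ with $\dim E\le6$. Since $\dim E^\perp\ge7$, there is a non-singular vector $u\in E^\perp$. The map $1\otimes r_u$, extended by the identity, fixes each $y_i$ and has determinant $-1$ on each $L_i$. It is trivial on $L_i/U_i$, and so has determinant $-1$ on $U_i$.
\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:spupper} and \ref{prop:splower} settle the symplectic groups of odd characteristic. For the other groups in Table~\ref{table:main}, Propositions~\ref{prop:linear} and \ref{prop:lower} give $k(T)\ge\kappa$. Also, $\PSL_n(2)$ is $2$-transitive on points, so its closure number is at least $3$.

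Let $k:=\kappa$, or let $k$ be a large absolute constant if $T=\PSL_n(2)$, and let $T$ act faithfully on $\Omega$. By Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:dichotomy}, we may assume that every non-trivial orbit has small support. Then $T$ is $k$-closed on each orbit. This follows from Proposition~\ref{prop:closure} for $\PSL_n(2)$, where $I=G$, and from Propositions~\ref{prop:wide}, \ref{prop:linear} and \ref{prop:upper} otherwise.

Suppose that $T$ is not $k$-closed on $\Omega$, and take $\Omega_1$ and $\Omega_2$ as in Lemma~\ref{lem:basic}(iii). By Lemma~\ref{lem:pin}, there is a tuple $\tau\in\Omega_2^{k-1}$ whose stabiliser fixes a singular point of $z^\perp$ (in Case L, a point of $V$ or of $V^*$). So for $\alpha\in\Omega_1$, the group $G_\alpha$ is transitive on such points. In Case L this is impossible, as $G_\alpha$ is reducible. In the other cases it is impossible because $G_\alpha$ fixes $U_\alpha^\perp$, which contains some but not all of the singular points of $z^\perp$. Hence $T$ is totally $k$-closed.
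\end{proof}

\begin{remark}
We have not determined the exact value of $k(\PSL_n(2))$, nor have we computed the constants $n_0$ and $c$. Some restriction on the dimension is needed: for example, $\mathrm P\Omega_6^+(2)\cong A_8$ has closure number $7$ by Theorem~\ref{thm:fgp}, whereas Table~\ref{table:main} would give $5$.
\end{remark}

\end{document}
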